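\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\pmt}[1]{\begin{pmatrix}#1\end{pmatrix}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Embedded and compact CMC-1 surfaces]{Properly embedded and compact constant mean curvature one surfaces in de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the properly embedded space-like surfaces of constant mean curvature one (CMC-1) with cone points in de Sitter $3$-space, whenever the number of cone points is not one. No symmetry, completeness or finiteness is assumed. Besides the horosphere and two series of geometric catenoids, there is exactly one surface for each finite reflection group of rank three, and it is compact. As an application, every properly embedded CMC-1 double-cone manifold is a horosphere or the analytic completion of a geometric catenoid. We also show that compact CMC-1 faces of genus $\gamma$ exist if and only if $\gamma\ge3$.
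\end{abstract}

\maketitle

\section*{Introduction}

Let $\R^4_1$ be the Lorentz-Minkowski space of signature $(-+++)$, and let
\[
S^3_1=\{x=(x_0,x_1,x_2,x_3)\in\R^4_1\,;\,\inner xx=1\}
\]
be de Sitter $3$-space. By Akutagawa \cite{Ak} and Ramanathan \cite{R}, a complete space-like surface of constant mean curvature one (CMC-1) in $S^3_1$ is a horosphere. The global theory therefore deals with surfaces having singular points, such as the CMC-1 faces of Fujimori \cite{F}.

The simplest of these are the \emph{G-catenoids}, which are invariant under a one-parameter group of isometries fixing a point (cf.\ \cite{Y}). Fujimori, Kawakami, Kokubu, Rossman, Umehara, Yamada and Yang \cite{G} proved that each of them has an \emph{analytic completion}, a surface which no real analytic arc can leave once it has run inside it. The completion may contain light-like lines, and it is the image of a \emph{DC-immersion}, that is, its singular points are modelled on the standard double cone. For example, the completion of the G-catenoid of type SE with parameter $\mu>0$, $\mu\ne1$, is congruent to
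\begin{equation}\label{eq:Xmu}
\begin{gathered}
X_\mu=\{x\in S^3_1\,;\,x_1+ix_2\in\zeta_\mu(\R)\},\\
\zeta_\mu(t):=e^{it}\Big(\frac{\mu^2+1}{2\mu}\cos\mu t-i\sin\mu t\Big).
\end{gathered}
\end{equation}

It is natural to ask which surfaces of this kind exist when no symmetry is imposed. We study this question for properly embedded surfaces, all of which are analytically complete. We allow light-like points, and we allow \emph{cone points} (Definition \ref{def:cone}), which are more general than the double-cone points of \cite{G}. We prove that there are only finitely many cone points, and that if their number is not one, then the surface is one of the following (Theorem \ref{thm:main}):
\begin{itemize}
\item a horosphere;
\item $X_\mu$ with $\mu=n/(n+2)$ $(n\ge2)$ or $\mu=n/(n-2)$ $(n\ge3)$;
\item a \emph{compact} surface $X_\Phi$, whose cone points form a root system $\Phi$ of type $A_1\times I_2(m)$, $A_3$, $B_3$ or $H_3$.
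\end{itemize}
Each of these root systems carries exactly one surface. Thus there are compact embedded CMC-1 surfaces with cone points at the vertices of the octahedron, of the cuboctahedron and of the icosidodecahedron.

For the double-cone points of \cite{G}, no restriction on their number is needed. A single such point forces the Hopf differential to be $dG^2/R(G)$, where $G$ is the hyperbolic Gauss map and $R$ is a polynomial of degree at most four. This leads to a converse of the main result of \cite{G} (Theorem \ref{thm:DC}):
\begin{itemize}
\item The image of a proper injective real analytic space-like CMC-1 DC-immersion is a horosphere or the analytic completion of a G-catenoid.
\end{itemize}

The surface $X_\Phi$ is a CMC-1 face of genus $\#\Phi-1$ without ends. This has no counterpart for maximal surfaces in $\R^3_1$ or CMC-1 surfaces in hyperbolic $3$-space, where the maximum principle excludes compact examples. If all the singular points of CMC-1 faces are allowed, the possible genera can be determined (Theorem \ref{thm:genus}):
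\begin{itemize}
\item A compact CMC-1 face of genus $\gamma$ exists if and only if $\gamma\ge3$, and there are infinitely many in each such genus.
\end{itemize}

As far as we know, no compact CMC-1 face was known before. Examples of positive genus with ends were given in \cite{FRUYY2}. Analytic completions were studied in \cite{E,G} for explicit catenoids, and cone-like singular points were studied locally in \cite{HS}. For maximal surfaces in $\R^3_1$, cone-like singular points and the point symmetry about them go back to Kobayashi \cite{Ko}; see \cite{FLS,CF} for entire graphs with such points. A compact CMC-1 face gives a holomorphic $\mathfrak{sl}(2,\C)$-system with real monodromy. Systems with real monodromy were constructed in \cite{BDH,BDHH}, but for a CMC-1 face the connection form must also be nilpotent and nowhere zero.

Section 1 contains a gradient estimate and a comparison lemma. In Section 2, we show that an embedded surface has at most two sheets, and we locate its cone points. The surfaces $X_\Phi$ are constructed in Section 3, and the classification is carried out in Sections 4 and 5. Section 6, which is independent of Sections 2--5, treats compact faces of arbitrary genus. A barrier used in Section 4 is given in Appendix A.

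\section{Preliminaries}

\subsection{Space-like surfaces}
We write the points of $S^3_1$ as $x=(\tan\tau,\omega/\cos\tau)$, where $|\tau|<\pi/2$ and $\omega\in S^2$, and we identify $S^2$ with $\{\tau=0\}$. The metric is $(-d\tau^2+d\omega^2)/\cos^2\tau$. The words ``above'' and ``below'' refer to $\tau$, and $d$ denotes the distance on $S^2$.

Two distinct points $x,x'$ are joined by a time-like (resp.\ light-like) geodesic if and only if $\inner x{x'}>1$ (resp.\ $=1$). This is equivalent to $|\tau-\tau'|>d(\omega,\omega')$ (resp.\ $=d(\omega,\omega')$). A set is \emph{achronal} if $\inner x{x'}\le1$ for all its points $x,x'$.

For $a\in S^2$, we define a linear function by $h_a(x):=x_0-a\cdot(x_1,x_2,x_3)$. It is non-negative on future-directed light-like vectors. On $S^3_1$ we have
\begin{equation}\label{eq:ha}
h_a(x)\ge0\iff\tau\ge\pi/2-d(\omega,a).
\end{equation}
The sets $\{h_a=c\}$ $(c\ne0)$ are the \emph{horospheres}, that is, the totally umbilic CMC-1 surfaces.

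For a space-like surface, $\nu$ denotes the future-directed unit normal, and $H$ the mean of the eigenvalues of $d\nu$. So CMC-1 means $H=\pm1$. The position vector satisfies $\Delta x=2(H\nu-x)$. For a graph $\tau=\phi(\omega)$, we set $B:=1-|\nabla\phi|^2$. With the operators of $S^2$, we have
\begin{equation}\label{eq:graph}
2HB^{3/2}=\cos\phi\,\big(B\Delta\phi-\tfrac12\nabla B\cdot\nabla\phi\big)+2B\sin\phi.
\end{equation}
Suppose that a space-like surface $\Sigma_1$ touches another one $\Sigma_2$ from below. Then $H_1\le H_2$ at the point of contact. If $H_1\ge c\ge H_2$ nearby for a constant $c$, the two surfaces coincide near that point, by the strong maximum principle.

Now let $H=\epsilon\in\{\pm1\}$. Then $\nu-\epsilon x$ is future-directed and light-like. Its time component $\lambda:=\nu_0-\epsilon x_0$ is positive, and
\begin{equation}\label{eq:lam}
\Delta x=2\epsilon(\nu-\epsilon x),\qquad|\nabla x_0|^2=\lambda(\lambda+2\epsilon x_0)-1.
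\end{equation}
The following gradient estimate is in the manner of \cite{CY,Ba}.

\begin{Lemma}\label{lem:grad}
Let $j=2$ and $c\in\R$, or let $j=1$ and $c=0$. At a positive local maximum of $\lambda|x_0-c|^j$, we have $\lambda\le1+2|x_0|+2|c|$.
\end{Lemma}

\begin{proof}
Let $\epsilon\pm\delta$ be the principal curvatures. Then $|\nabla\lambda|^2=\delta^2|\nabla x_0|^2$, and the Codazzi equation gives $\Delta(\nu-\epsilon x)=2\delta^2\nu$. Hence $\Delta\log\lambda=\delta^2(1+\lambda^{-2})$.

If $\nabla x_0=0$ at the maximum, then $\lambda\le1+2|x_0|$ by \eqref{eq:lam}. Otherwise the first order condition gives $\delta^2(x_0-c)^2=j^2\lambda^2$, and so
\[
0\ge(x_0-c)^2\Delta\log(\lambda|x_0-c|^j)=j\big((j-1)\lambda^2-2\epsilon c\lambda+j+1\big).
\]
This is impossible for $(j,c)=(1,0)$, and it gives $\lambda\le2|c|$ for $j=2$.
\end{proof}

We shall compare surfaces by maximizing the time-like distance between them (cf.\ \cite{BF}). We need a version which survives passing to a limit.

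\begin{Lemma}\label{lem:comp}
Let $\Sigma$, $\Sigma_j$ $(j\ge1)$ and $\Sigma'$ be space-like surfaces with the same mean curvature $H=\epsilon$.
\begin{enumerate}
\item Suppose that $\inner xy-\psi_j(y)$ has a local maximum on $\Sigma_j\times\Sigma'$ at $(x_j,y_j)$, where the first and second derivatives of $\psi_j$ at $y_j$ tend to $0$. If $(x_j,y_j)\to(x,y)\in S^3_1\times\Sigma'$ and $\inner xy>1$, then $y$ is an umbilic of $\Sigma'$.
\item If the inner product has a local maximum greater than $1$ on $\Sigma\times\Sigma'$, then an open piece of $\Sigma'$ lies in a horosphere.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first order condition on $\Sigma_j$ gives $y_j=(\cosh s_j)x_j-(\sinh s_j)\nu_j$ for some $s_j\in\R$, where $\nu_j$ is the normal at $x_j$. So the tangent plane at $x_j$ is $\{x_j,y_j\}^\perp$, and $\inner{\Delta x}{y_j}=-2e^{-\epsilon s_j}$ there. Let $\xi_1,\xi_2$ be an orthonormal basis of this plane, and let $\eta_1,\eta_2\in T_{y_j}\Sigma'$. Adding the second derivatives in the directions $(\xi_i,\eta_i)$, we get
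\[
-2e^{-\epsilon s_j}+\sum_{i=1}^2\Big(2\inner{\xi_i}{\eta_i}+\op{Hess}_{\Sigma'}\big(\inner{x_j}{\cdot}-\psi_j\big)(\eta_i,\eta_i)\Big)\le0.
\]
The surface $\Sigma_j$ enters only through the point $x_j$, so we may let $j\to\infty$. In the limit, $x=(\cosh s)y+(\sinh s)\nu'$ with $s\ne0$, and both planes become $T_y\Sigma'$. Choose $\xi_i$ to be principal directions of $\Sigma'$, with principal curvatures $\kappa_i$, and set $\eta_i=c_i\xi_i$. With $a_i:=\cosh s+\kappa_i\sinh s$, we obtain
\[
\sum_{i=1}^2(2c_i-a_ic_i^2)\le2e^{-\epsilon s}=\frac4{a_1+a_2}\qquad(c_1,c_2\in\R).
\]
Thus $a_i>0$ and $1/a_1+1/a_2\le4/(a_1+a_2)$, which forces $a_1=a_2$.

(2) We use the same notation. Reversing time if necessary, we may assume $s>0$. Since $a_i>0$, the parallel surface $\Sigma'_s$ at distance $s$ is regular near $x$. Its mean curvature is
\[
\coth s-\frac1{2\sinh s}\Big(\frac1{a_1}+\frac1{a_2}\Big)\le\epsilon,
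\]
with equality only over umbilics. By maximality and the reverse triangle inequality, $\Sigma$ touches $\Sigma'_s$ from below. So they coincide near $x$, and $\Sigma'$ is totally umbilic near $y$.
\end{proof}

\subsection{CMC-1 faces}\label{sub:face}
We recall the following from \cite{F} and \cite[\S1]{FRUYY}. A \emph{CMC-1 face} is a smooth map $f:M\to S^3_1$ of a connected Riemann surface, with $df\ne0$ everywhere, which is a conformal space-like CMC-1 immersion on a dense open set. (Orientability is automatic \cite{KU}.) Identify $\R^4_1$ with the Hermitian matrices, so that $(0,0,0,1)$ is $J:=\op{diag}(1,-1)$. Unless $f$ is an immersion into a horosphere, we have $f=FJF^*$, where $F$ is a holomorphic map of the universal cover into $\op{SL}(2,\C)$ and
\begin{equation}\label{eq:alpha}
\alpha:=dF\,F^{-1}=\pmt{G&-G^2\\1&-G}\frac Q{dG}
\end{equation}
is holomorphic and nowhere zero on $M$. Here $G$ is the non-constant \emph{hyperbolic Gauss map} and $Q$ is the \emph{Hopf differential}. Up to a fixed sign, $Q+\bar Q$ is the trace-free second fundamental form for the normal $H\nu$.

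The \emph{secondary Gauss map} is $g:=F^{-1}\star G$, where $\star$ is the M\"obius action. The singular set of $f$ is $\{|g|=1\}$, and the Schwarzian derivatives satisfy
\begin{equation}\label{eq:schwarz}
\mathcal S(g)-\mathcal S(G)=2Q.
\end{equation}
Conversely, a form $\alpha$ as above and any solution $g$ of \eqref{eq:schwarz} give a CMC-1 face on the universal cover. It descends to $M$ if $(1-|g|^2)/|dg|$ does, since the monodromy of $F$ then lies in $\op{SU}(1,1)$.

The light-like vector $L(G):=(|G|^2+1,\,2\op{Re}G,\,2\op{Im}G,\,|G|^2-1)$ is proportional to $Fvv^*F^*$ with $v={}^t(g,1)$. Hence it is always orthogonal to $df$, and it is orthogonal to $f$ exactly at the singular points.

\section{Surfaces with cone points}

\begin{Definition}\label{def:cone}
Let $X\subset S^3_1$. A point $p\in X$ is \emph{regular} if $X$ is a real analytic $2$-dimensional submanifold near $p$. It is a \emph{cone point} if, in the real blow-up of $S^3_1$ at $p$, the closure of $X\setminus\{p\}$ is, near the exceptional projective plane, a real analytic surface which meets that plane transversally along the circle of light-like directions.

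We call $X$ a \emph{properly embedded CMC-1 surface with cone points} if it is non-empty, closed and connected, each of its points is regular or a cone point, and it is space-like with $H=\pm1$ on a dense open subset.
\end{Definition}

Move $p$ into $S^2$, and let $(r,\theta)$ be polar coordinates on $S^2$ centered at $p$, where $r$ may be negative. Then $p$ is a cone point if and only if $X$ is given near $p$ by
\begin{equation}\label{eq:rho}
\tau=\rho(r,\theta)=r+O(r^2)\qquad(|r|<r_0,\ \theta\in\R/2\pi\Z)
\end{equation}
with $\rho$ real analytic. The parts $r>0$ and $r<0$ are the \emph{upper} and \emph{lower nappes}.

In the rest of this section, $X$ is a properly embedded CMC-1 surface with cone points. The set $P$ of its cone points is closed and discrete.

\begin{Lemma}\label{lem:id}
If a real analytic map from a connected manifold into $S^3_1$ sends a non-empty open set into $X$, then its image lies in $X$. In particular, $X$ is analytically complete in the sense of \cite{G}, and two such surfaces with a common open piece coincide.
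\end{Lemma}

\begin{proof}
Blow up $S^3_1$ at all points of $P$. The closure $\tilde X$ of $X\setminus P$ is a closed connected real analytic submanifold, which projects onto $X$. Every non-constant real analytic arc has a real analytic lift. If a subarc of the lift lies in $\tilde X$, then so does the whole lift. The assertions follow.
\end{proof}

For $p\in S^3_1$, the point reflection at $p$ is $\sigma_p(x):=2\inner xp p-x$. It reverses the time orientation.

\begin{Lemma}\label{lem:refl}
At a cone point $p$, we have $\rho=r-b(\theta)r^3/6+O(r^4)$, where $b\ge0$ and $b\not\equiv0$. Moreover, $\sigma_p(X)=X$.
\end{Lemma}

\begin{proof}
Since $X$ is not the light cone, $\rho=r+c(\theta)r^k+O(r^{k+1})$ with $k\ge2$ and $c\not\equiv0$. Then $B=-2kc\,r^{k-1}+O(r^k)$. The right-hand side of \eqref{eq:graph} is $k(k-3)c\,r^{k-2}+O(r^{k-1})$, and the left-hand side is $O(r^{3(k-1)/2})$. So $k=3$. With $b:=-6c$, we have
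\begin{equation}\label{eq:b}
B=br^2+O(r^3),\qquad ds^2=r^2\big(b\,dr^2+d\theta^2+O(r)\big).
\end{equation}
As $X$ has no time-like points, $b\ge0$.

Near a point $(0,\theta)$ with $b(\theta)>0$, the tensor $r^{-2}ds^2$ is a real analytic Riemannian metric. Take isothermal coordinates $(u,v)$ for it, with $(u,v)=(\theta,0)$ on $r=0$. The resulting parametrization $f$ of $X$ satisfies
\begin{equation}\label{eq:system}
f_{uu}+f_{vv}+\big(\inner{f_u}{f_u}+\inner{f_v}{f_v}\big)f=\pm2\,f\times f_u\times f_v,
\end{equation}
where $\times$ denotes the vector product of $\R^4_1$. By analyticity, the sign is constant. Since $\det\sigma_p=-1$, the map $\sigma_pf(u,-v)$ solves the same system, and it has the same Cauchy data on $v=0$. So it equals $f$, by the Cauchy-Kovalevskaya theorem. Lemma \ref{lem:id} now gives $\sigma_p(X)=X$.
\end{proof}

A \emph{sheet} of $X$ is the closure of a connected component of $X\setminus P$. The sheets form a locally finite family.

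\begin{Lemma}\label{lem:sheet}
For each sheet $S$, there is a $1$-Lipschitz function $\phi_S:S^2\to[-\pi/2,\pi/2]$ such that $S$ is its graph over $\Omega_S:=\{|\phi_S|<\pi/2\}$. This function does not take both of the values $\pm\pi/2$.
\end{Lemma}

\begin{proof}
Locally, $S$ is a union of at most two $1$-Lipschitz graphs. To a nearby point outside $S$, assign the number of these graphs which lie below it. Since $S^3_1$ is simply connected, these local functions can be patched, after adding constants, to a locally constant function $\iota:S^3_1\setminus S\to\Z$.

The set $S\setminus P$ is connected, so $\iota$ has constant values $j$ just below it and $j+1$ just above it. Every component of $S^3_1\setminus S$ has a boundary point in $S\setminus P$, so $\iota$ takes no other values. Along a future-directed time-like curve, $\iota$ increases at each meeting with $S$. Hence $S$ is achronal.

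Thus $S$ is the graph of a function $\phi_S$ on an open set $\Omega_S$, which is $1$-Lipschitz for $d$. Since $S$ is closed, $\phi_S$ tends to $\pi/2$ or $-\pi/2$ at each boundary point. If both limits occurred, they would occur at antipodal points $a$ and $-a$. Then $\phi_S=\pi/2-d(\cdot,a)$, and $S$ would be light-like. So $\phi_S$ extends to $S^2$ by a constant.
\end{proof}

We set $K_S:=S^2\setminus\Omega_S$. A non-compact sheet is of \emph{future type} or \emph{past type} according as $\phi_S=\pi/2$ or $-\pi/2$ on $K_S$. If $S$ is not of past type, then $x_0$ is bounded below on $S$, and \eqref{eq:ha} gives
\begin{equation}\label{eq:K}
K_S=\{a\in S^2\,;\,h_a\ge0\text{ on }S\}.
\end{equation}
In particular, the sets $K_S$ of congruent sheets differ by conformal transformations of $S^2$.

By achronality, the upper and lower nappes at $p\in P$ belong to different sheets $S_p^+$ and $S_p^-=\sigma_p(S_p^+)$. If $S$ and $S'$ are different sheets, the connected set $S\setminus P$ lies entirely above or entirely below the graph of $\phi_{S'}$.

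\begin{Proposition}\label{prop:two}
If $P\ne\emptyset$, then $X$ has exactly two sheets $S^\pm$, and $S_p^\pm=S^\pm$ for all $p\in P$. Either both are compact, or $S^+$ is of future type and $S^-$ is of past type.
\end{Proposition}

\begin{proof}
Since $X$ is connected, any two sheets are joined by a finite chain of sheets touching at cone points. So all sheets are congruent.

Suppose first that they are compact, and let one of them, $S$, lie in $C:=\{|x_0|\le c\}$. We use the argument of Calabi and Markus \cite{CM}. Every isometry has the form $k_1Ak_2$, where $k_i\in\op O(1)\times\op O(3)$ and $A$ is a boost of the $x_0x_3$-plane which multiplies $(1,0,0,1)$ by a number in $(0,1]$. The compact graph $k_2S$ meets the line $\{(t,1,0,t)\,;\,t\in\R\}$ at a point of $C$, and $k_1A$ maps this point into $C$. Thus every sheet meets the compact set $C$, and there are only finitely many sheets.

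They are linearly ordered by height, and $S_p^\pm$ are adjacent in this order. The map $\sigma_p$ reverses the order and interchanges $S^\pm_p$. So $S_p^\pm$ are the two middle sheets, for every $p$. By connectedness, there are no others.

Suppose next that the sheets are non-compact. Then $S_p^+$ and $S_p^-$ have opposite types. If $S_p^+$ were of past type, then $\phi_{S_p^-}\le\phi_{S_p^+}$ on $\Omega_{S_p^+}$ would make $\phi_{S_p^-}$ take both values $\pm\pi/2$. So $S_p^+$ is of future type.

Assume that there are more than two sheets. After reversing time if necessary, a sheet $S$ of future type touches two different sheets $S'$ and $S''$ below it, at cone points $p=(\tau_p,\omega_p)$ and $q=(\tau_q,\omega_q)$ respectively. If $\Omega_{S'}$ and $\Omega_{S''}$ meet, then one of the two sheets, say $S''$, lies below the other. Then $\tau_q\le\phi_{S'}(\omega_q)\le\phi_S(\omega_q)=\tau_q$. So $q\in S'$ and $S'=S''$, a contradiction. Hence $\Omega_{S'}\cap\Omega_{S''}=\emptyset$.

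These two sets contain the open discs $D_p$ and $D_q$ with centers $\omega_p,\omega_q$ and radii $\pi/2+\tau_p$, $\pi/2+\tau_q$. On the other hand, $K_S$ lies in the closures of both antipodal discs $-D_p$ and $-D_q$, since $p,q\in S$. So $K_S$ has no interior points. By congruence, $\Omega_{S'}$ and $\Omega_{S''}$ are then dense open sets, which is again a contradiction.
\end{proof}

By a \emph{root system} we mean a finite set $\Phi\subset S^2$ which spans $\R^3$ and is invariant under the reflection in $p^\perp$ for each $p\in\Phi$. These correspond to the finite reflection groups of rank three. Up to congruence they are $A_1\times I_2(m)$ $(m\ge2)$, $A_3$, $B_3$ and $H_3$, with $2m+2$, $12$, $18$ and $30$ elements.

\begin{Proposition}\label{prop:P}
Let $P\ne\emptyset$. Then $P$ is finite. After an isometry, $P$ lies in $S^2$, and it is a single point, the vertex set of a regular $n$-gon $(n\ge2)$ on a great circle, or a root system.
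\end{Proposition}

\begin{proof}
The function $x_0$ is bounded below on $S^+$ and above on $S^-$. So $P=S^+\cap S^-$ is compact, and hence finite.

The self-adjoint map $T(v):=\sum_{q\in P}\inner vq q$ commutes with each $\sigma_p$ $(p\in P)$. Hence each $p\in P$ is an eigenvector, with eigenvalue $\sum_q\inner pq^2>0$. The span of $P$ is therefore an orthogonal sum of eigenspaces with positive eigenvalues. If $Tv=cv\ne0$ with $c>0$, then $c\inner vv=\sum_q\inner vq^2>0$. So the span is space-like, and we may assume $P\subset S^2$.

On $S^2$, the map $\sigma_p$ is the half-turn about $p$. This gives the assertion when the span has dimension at most two. Otherwise $P\cup(-P)$ is a root system. In each system of the above list, every root $p$ is orthogonal to another root $q$, and then $\sigma_{\pm q}(p)=-p$. So $P=-P$.
\end{proof}

From now on we assume $P\subset S^2$ and write $S:=S^+$ and $K:=K_S$. If $P=\emptyset$, we set $S:=X$ and reverse time if necessary, so that $S$ is not of past type. By \eqref{eq:K}, we have $a\cdot p\le0$ for $a\in K$ and $p\in P$.

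\begin{Lemma}\label{lem:ray}
The set of light-like regular points of $S$ is the union of the rays $\{p+t(1,a)\,;\,t>0\}$, where $p\in P$, $a\in K$ and $a\cdot p=0$. There are finitely many such rays.
\end{Lemma}

\begin{proof}
These rays lie in $S$ because $\phi_S$ is $1$-Lipschitz. Each of them gives a zero of the real analytic function $b\not\equiv0$ at $p$, so they are finite in number.

For the converse we use the line theorem \cite{Kl,UY}, whose proof is short in our case. By \eqref{eq:graph}, we have $|\nabla B\cdot\nabla\phi|\le CB$ near a regular point. So $B$ vanishes along the integral curve of $\nabla\phi$ through a light-like point. Since $B\ge0$, we also have $2\nabla_{\nabla\phi}\nabla\phi=-\nabla B=0$ there. Thus the graph over this curve is a light-like geodesic consisting of light-like points.

This geodesic can be continued in $S$ until it meets a cone point. In the past it must meet one, since $x_0$ is bounded below. It cannot meet a second one, since $P\subset S^2$. So it is one of the above rays.
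\end{proof}

\begin{Lemma}\label{lem:minus}
Let $U$ be a connected component of the set of space-like regular points of $S$, and suppose that $H=-1$ on $U$. If $a\in S^2$ is orthogonal to $P$, then $h_a\ge0$ on $\overline U$. In particular, no point of $\overline U$ lies over $a$.
\end{Lemma}

\begin{proof}
For $\delta>0$, the function $h_a+\delta x_0$ is proper and bounded below on $S$. It is non-negative on $P$ and on the rays of Lemma \ref{lem:ray}. By \eqref{eq:lam}, it is strictly superharmonic on $U$. So it is non-negative on $\overline U$, and we let $\delta\to0$. The last assertion follows from \eqref{eq:ha}.
\end{proof}

\section{Compact embedded surfaces}

We first prove uniqueness.

\begin{Lemma}\label{lem:unique}
Let $\Phi\subset S^2$ be finite. There is at most one $1$-Lipschitz function $S^2\to(-\pi/2,\pi/2)$ which vanishes on $\Phi$ and whose graph over $S^2\setminus\Phi$ is smooth and space-like with $H=-1$.
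\end{Lemma}

\begin{proof}
Let $S$ and $S'$ be two different such graphs. The maximum of $\inner xy$ on $S\times S'$ exceeds $1$. Since both graphs are achronal and contain $\Phi$, it is attained with $x,y\notin\Phi$. By Lemma \ref{lem:comp} (2) and analyticity, some $h_a$ is constant on $S'$. But $h_a$ is negative over $a$ and positive over $-a$.
\end{proof}

For existence we use two known results.

\begin{Fact}[{Gerhardt \cite[\S5]{Ge}; see also \cite{Ba}}]\label{fact:D}
Let $\Omega\subset S^2$ be a domain with non-empty smooth boundary such that $d_0:=\sup_\Omega d(\cdot,\partial\Omega)<\pi/2$. Then there is $\phi\in C^1(\overline\Omega)\cap C^\infty(\Omega)$, with $|\nabla\phi|<1$ on $\overline\Omega$ and $\phi=0$ on $\partial\Omega$, whose graph has $H=-1$.
\end{Fact}

This is the Dirichlet problem with bounded prescribed mean curvature in a metric conformal to a product. All competitors satisfy $|\phi|\le d_0$, so the growth of the conformal factor near $|\tau|=\pi/2$ plays no role.

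\begin{Fact}[{Heinz \cite{He}; see also \cite[Ch.~2]{DHT}}]\label{fact:H}
Let $f$ be a vector-valued $C^2$-function on an open half-disc with $|\Delta f|\le C|\nabla f|^2$. If $f$ is continuous up to the diameter and constant on it, then $f$ is $C^1$ up to the open diameter.
\end{Fact}

\begin{Theorem}\label{thm:compact}
For each root system $\Phi$, there is a compact embedded CMC-1 surface $X_\Phi$ whose set of cone points is $\Phi$. It is the image of a CMC-1 face defined on a compact Riemann surface of genus $\#\Phi-1$.
\end{Theorem}

\begin{proof}
Since $\Phi=-\Phi$ spans $\R^3$, we have $\max d(\cdot,\Phi)<\pi/2$. For large $j$, let $\phi_j$ be the function of Fact \ref{fact:D} on $\Omega_j:=\{d(\cdot,\Phi)>1/j\}$. For $a\in\Omega_j$, the function $h_a$ is superharmonic on the graph, and it is at least $-\cos d(a,\partial\Omega_j)$ on the boundary. Evaluating it over $a$, we get
\[
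\frac{1-\sin\phi_j(a)}{\cos\phi_j(a)}\le\cos d(a,\partial\Omega_j).
\]
So the $\phi_j$ are positive, and locally uniformly bounded away from $0$ on $S^2\setminus\Phi$. Lemma \ref{lem:grad} gives
\begin{equation}\label{eq:lx}
\lambda x_0\le C
\end{equation}
with $C$ independent of $j$. Since $\lambda\ge\nu_0\ge B^{-1/2}$, the equation \eqref{eq:graph} is locally uniformly elliptic. By interior estimates, a subsequence converges smoothly on $S^2\setminus\Phi$ to a real analytic space-like solution $\phi$. It satisfies $0<\phi\le d(\cdot,\Phi)$ and \eqref{eq:lx}. We extend it by $0$ on $\Phi$, and denote its graph by $S$.

We examine $S$ near $p\in\Phi$, say $p=(0,0,0,1)$. The positive superharmonic function $x_0$ tends to $0$ at $p$, so a punctured neighborhood of $p$ is not conformally a punctured disc. It therefore has a conformal parametrization $f(u,v)$, where $u\in\R/2\pi\Z$ and $0<v<v_0$, with $f\to p$ as $v\to0$.

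The map $f$ satisfies \eqref{eq:system}, and by Fact \ref{fact:H} it is $C^1$ up to $v=0$. Setting $f(u,-v):=\sigma_pf(u,v)$, we obtain a $C^1$ weak solution of \eqref{eq:system}, which is real analytic by elliptic regularity. Since $f_u(u,0)=0$, conformality gives
\[
f_v(u,0)=A(u)\big(1,\cos\vartheta(u),\sin\vartheta(u),0\big),
\]
where $A>0$ by the Hopf lemma for $x_0$. Then $E:=\inner{f_u}{f_u}=(A\vartheta'v)^2+O(v^3)$. By \eqref{eq:lam} and \eqref{eq:lx},
\[
(\partial_vx_0)^2\le E\lambda^2\le C^2E/x_0^2\qquad(v>0).
\]
Letting $v\to0$, we see that $\vartheta'$ never vanishes. So the real analytic map
\[
(u,v)\mapsto(r,\theta)=\big(Av+O(v^2),\ \vartheta(u)+O(v)\big)
\]
is a covering near $v=0$. It has one sheet, because $S$ is a graph. As $\tau=Av+O(v^2)$, the set $S\cup\sigma_p(S)$ has the form \eqref{eq:rho} near $p$.

By Lemma \ref{lem:unique}, $S$ is invariant under the half-turn about each $p\in\Phi$. Hence $\sigma_p(S)$ is the graph of $-\phi$, independently of $p$. The union $X_\Phi$ of the graphs of $\pm\phi$ is the required surface. The above parametrizations exhibit it as a CMC-1 face on the double of a sphere with $\#\Phi$ holes.
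\end{proof}

\section{The classification}

\subsection{Embedded G-catenoids of type SE}\label{sub:SE}
Let $\epsilon=\pm1$ and $\mu=n/(n+2\epsilon)$, where $n\ge1$, and $n\ge3$ if $\epsilon=-1$. Set $c:=(1-\mu^2)/(2\mu)$. The curve in \eqref{eq:Xmu} satisfies
\[
|\zeta_\mu|^2=1+c^2\cos^2\mu t,\qquad
\op{Im}(\bar\zeta_\mu\zeta_\mu')=c\Big(\frac{\mu^2+1}{2\mu}\cos^2\mu t+\mu\sin^2\mu t\Big).
\]
So its argument is strictly monotone, and it changes by $\pi/\mu-\pi=2\pi\epsilon/n$ when $t$ increases by $\pi/\mu$. Thus $\zeta_\mu$ is a simple closed curve touching the unit circle at $n$ points. The CMC-1 surface $X_\mu$ (cf.\ \cite[\S4.4]{G}) is therefore properly embedded, and its cone points form a regular $n$-gon.

The part of its upper sheet between two consecutive cone points is
\begin{equation}\label{eq:piece}
y(s,t)=\big(|c|\cos\mu t\,\cosh s,\ \zeta_\mu(t),\ |c|\cos\mu t\,\sinh s\big)\qquad\Big(|t|<\frac\pi{2\mu}\Big).
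\end{equation}
Its metric is $c^2\cos^2\mu t\,(ds^2+dt^2)$. Since $(\partial_s^2+\partial_t^2)y_0=(1-\mu^2)y_0$, we have $H=\epsilon$ by \eqref{eq:lam}. The Hopf differential is invariant under translation in $s$, so it is a constant multiple of $(ds+i\,dt)^2$. The constant is not zero, as $X_\mu$ is not a horosphere. Hence there are no umbilics.

\subsection{Surfaces without cone points}

\begin{Proposition}\label{prop:zero}
If $P=\emptyset$, then $X$ is a horosphere.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:ray}, $X$ is space-like everywhere. The function $x_0$ is proper and bounded below. Take $R\ge1$ with $x_0\ge-R$ on $X$. Lemma \ref{lem:grad} gives $\lambda(R-x_0)^2\le20R^3$ on $\{x_0<R\}$, and so $\lambda\le80R$ on $\{x_0\le R/2\}$. By \eqref{eq:lam}, $|\nabla x_0|\le C(1+|x_0|)$ on $X$. Hence $X$ is complete, and it is a horosphere by \cite{Ak,R}.
\end{proof}

\subsection{Compact surfaces}

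\begin{Proposition}\label{prop:cpt}
The surface $X$ is compact if and only if $P$ is a root system. In that case $X=X_P$.
\end{Proposition}

\begin{proof}
If $P$ is a root system, no $a\in S^2$ satisfies $a\cdot p\le0$ for all $p\in P$. So $K=\emptyset$.

Conversely, let $X$ be compact. Then $P\ne\emptyset$ by Proposition \ref{prop:zero}, and $S\setminus P$ is space-like by Lemma \ref{lem:ray}. The maximum of $\phi_S$ is attained at a regular point, where $H\le\sin\phi_S<1$ by \eqref{eq:graph}. So $H=-1$ on $S\setminus P$. By Lemma \ref{lem:minus}, no $a\in S^2$ is orthogonal to $P$. Thus $P$ is a root system, and $X=X_P$ by Lemma \ref{lem:unique}.
\end{proof}

\subsection{Cone points forming a polygon}

\begin{Proposition}\label{prop:ngon}
If $P$ is a regular $n$-gon with $n\ge2$, then $X$ is congruent to $X_\mu$, where $\mu=n/(n+2)$, or $n\ge3$ and $\mu=n/(n-2)$.
\end{Proposition}

\begin{proof}
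Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and write $\zeta(x):=x_1+ix_2$. We may assume that $P$ consists of the points $p_j\in S^2$ with $\zeta(p_j)=e^{2\pi ij/n}$. Since $\sum p_j=0$, the set $K$ is orthogonal to $P$. It is non-empty by Proposition \ref{prop:cpt} and finite by Lemma \ref{lem:ray}. We may assume $e_3\in K$.

On $\{h_{e_3}>0\}$ we use the coordinates $\eta:=1/h_{e_3}$ and $z:=\zeta/h_{e_3}$ of Appendix~A. A line $z=\mathrm{const}$ is time-like. It starts at $\tau=-\pi/2$ and ends at $(\pi/2,\omega)$, where $\omega$ has stereographic coordinate $z$. If $\omega\notin K$, it meets $S$ exactly once, say at $\eta=u(z)$. The inequalities $\inner x{p_j}\le1$ on $S$ give
\begin{equation}\label{eq:u}
u(z)\ge\max_j\op{Re}(ze^{-2\pi ij/n})\ge\tfrac12|\op{Re}z|.
\end{equation}

\emph{Step 1: $K$ has at least two points.}
Suppose $K=\{e_3\}$. By Lemma \ref{lem:ray}, the space-like part of $S$ is connected and dense, and it is the graph of $u$ over all of $\C$. If $H=-1$ there, Lemma \ref{lem:minus} with $a=-e_3$ gives $-e_3\in K$. If $H=1$, then \eqref{eq:u} and Lemma \ref{lem:barrier} give $u(0)\ge\delta R$ for every $R>0$. Both are absurd.

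\emph{Step 2: a piece of $S$ on which $\zeta$ is bounded.}
If $n\ge3$, then $K=\{\pm e_3\}$. If $n=2$, the isometries fixing $P$ act on the circle $P^\perp\cap S^2$ by all its M\"obius transformations. So we may assume that $\pm e_3\in K$, and that the open half-circle through $e_2$ between these points does not meet $K$.

In both cases, the part $U$ of $S$ over the lune $0<\arg\zeta<2\pi/n$ is a component of the space-like part. It is bounded by the four rays from $p_0$ and $p_1$ in the directions $(1,\pm e_3)$. Let $H=\epsilon$ on $U$. By \eqref{eq:K}, we have $x_0\ge|x_3|$ on $S$.

If $n\ge3$, then $|\zeta|\le1/\cos(\pi/n)$ on $S$, since $\inner x{p_j}\le1$. If $n=2$, then $\epsilon=1$ by Lemma \ref{lem:minus} with $a=e_2$. In this case $U$ is the graph of $u$ over $\op{Im}z>0$, and Lemma \ref{lem:barrier} gives $u(it)\ge\delta t$ for $t>0$. As $u$ is $1$-Lipschitz and $u\ge|\op{Re}z|$, we get $2u\ge\delta\op{Im}z$. So $\zeta=z/u$ is again bounded on $U$.

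\emph{Step 3: comparison.}
Set $\mu:=n/(n+2\epsilon)$. Let $\Sigma$ be the surface \eqref{eq:piece}, rotated so that it lies over the same lune as $U$. It has $H=\epsilon$, and $\overline\Sigma$ is achronal and contains the four rays. For $x\in\overline U$ and $y\in\Sigma$ we have
\[
\inner xy=\zeta(x)\cdot\zeta(y)-(x_0y_0-x_3y_3)\le\zeta(x)\cdot\zeta(y),
\]
so $N:=\sup\inner xy$ is finite.

Suppose $N>1$, and consider the pairs $(x,y(s,t))$ with $\inner xy\ge(1+N)/2$. Since $\zeta(x)$ is bounded and $\zeta(x)\cdot\zeta(p_j)\le1$, the parameter $t$ stays away from $\pm\pi/(2\mu)$. Apply to such a pair the boost of the $x_0x_3$-plane which moves $s$ to $0$. Then $y_3=0$, $y_0$ is bounded away from $0$, and $x_0y_0$ is bounded. So the boosted pairs lie in a compact subset of $S^3_1\times\Sigma$.

Consequently, for large $j$, the function $\inner xy-\sqrt{1+s^2}/j$ attains its maximum on $\overline U\times\Sigma$ at such a pair $(x_j,y_j)$. We have $x_j\in U$, because $\overline U\setminus U$ lies in the achronal set $\overline\Sigma$. We boost these pairs as above and pass to a convergent subsequence. Lemma \ref{lem:comp} (1) then gives an umbilic of $\Sigma$, a contradiction.

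Hence $N\le1$. Since $U$ and $\Sigma$ are graphs over the same lune, they coincide. Lemma \ref{lem:id} completes the proof.
\end{proof}

Collecting these results, we obtain the classification.

\begin{Theorem}\label{thm:main}
A properly embedded CMC-1 surface $X\subset S^3_1$ with cone points has only finitely many cone points. If their number is not one, or if $X$ is compact, then $X$ is congruent to exactly one of the following:
\begin{enumerate}
\item a horosphere;
\item $X_\mu$ with $\mu=n/(n+2)$ $(n\ge2)$ or $\mu=n/(n-2)$ $(n\ge3)$;
\item the compact surface $X_\Phi$, where $\Phi$ is $A_1\times I_2(m)$ $(m\ge2)$, $A_3$, $B_3$ or $H_3$.
\end{enumerate}
Conversely, all of these are properly embedded CMC-1 surfaces with cone points.
\end{Theorem}

\begin{proof}
Combine Propositions \ref{prop:P} and \ref{prop:zero}--\ref{prop:ngon} with Theorem \ref{thm:compact} and \S\ref{sub:SE}. The listed surfaces are distinguished by their sets of cone points and by the sign of $H$ on the upper sheet.
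\end{proof}

\section{A characterization of G-catenoids}

A point $p$ of a set $X\subset S^3_1$ is a \emph{DC-point} if there are real analytic coordinates $(\xi_1,\xi_2,\xi_3)$ centered at $p$ in which $X=\{\xi_1^2+\xi_2^2=\xi_3^2\}$. Let $X$ be the image of a proper injective real analytic space-like CMC-1 DC-immersion in the sense of \cite[Definition 4.1]{G}. Then $X$ is closed and connected, each of its points is regular or a DC-point, and $X$ is space-like with $H=\pm1$ on a dense open subset.

\begin{Lemma}\label{lem:DCcone}
Each DC-point of such a surface is a cone point.
\end{Lemma}

\begin{proof}
In normal coordinates at $p$, the set $X$ is parametrized by $rw(\theta)+O(r^2)$, where $w$ describes a non-degenerate conic. So in the blow-up it meets the exceptional plane transversally along this conic. Under magnification, $X$ converges smoothly away from $p$ to the cone $rw(\theta)$ in $\R^3_1$, and its mean curvature tends to $0$. Hence the numerator $r^2\inner ww\det(w,w',w'')$ of the mean curvature of this cone vanishes. So $w$ is light-like.
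\end{proof}

DC-points are much more rigid than cone points:

\begin{Proposition}\label{prop:quartic}
Let $p=(0,0,0,1)$ be a cone point which is a DC-point. Then $b=\beta^2$ for a real trigonometric polynomial $\beta$ of degree at most two, with the following properties near each $(0,\theta)$ with $\beta(\theta)\ne0$:
\begin{enumerate}
\item $H=\op{sign}\beta(\theta)$ on the upper nappe;
\item $X$ is parametrized by a CMC-1 face with $G=e^{i\theta}$ on $r=0$ and
\[
Q=\frac{dG^2}{R(G)},
\]
where $R$ is the polynomial defined by $R(e^{i\theta})=\pm2e^{2i\theta}\beta(\theta)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal O$ be the ring of real analytic germs at $p$. Write $X=\{\Psi=0\}$, where $\Psi$ is the constant multiple of $\xi_1^2+\xi_2^2-\xi_3^2$ with quadratic part $(r^2-\tau^2)/2$. By Weierstrass division,
\[
\mathcal O/(\Psi)=\R\{\xi_1,\xi_2\}\big[\sqrt{\xi_1^2+\xi_2^2}\,\big],
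\]
and each germ vanishing on $X$ is a multiple of $\Psi$. This domain is integrally closed, since $\xi_1^2+\xi_2^2$ is square-free in the factorial ring $\R\{\xi_1,\xi_2\}$.

Using the operators of $S^3_1$, we set
\[
\mathcal B:=-\inner{\nabla\Psi}{\nabla\Psi},\qquad
\mathcal A:=\mathcal B\op{div}\nabla\Psi-\tfrac12\inner{\nabla\mathcal B}{\nabla\Psi}.
\]
At space-like points of the upper nappe, $\nu=\nabla\Psi/\sqrt{\mathcal B}$ and $\mathcal A=2H\mathcal B^{3/2}$. Thus $(\mathcal A/2\mathcal B)^2=\mathcal B$ in the fraction field of $\mathcal O/(\Psi)$. So $H\sqrt{\mathcal B}$ is the restriction of a germ $\chi\in\mathcal O$.

By \eqref{eq:b}, $\mathcal B=br^4+O(r^5)$ on $X$. Hence $\chi$ has no constant or linear term, and $\chi=\beta(\theta)r^2+O(r^3)$ on $X$. Here $\beta$ is a quadratic form in $(1,\cos\theta,\sin\theta)$. This proves $b=\beta^2$ and (1).

The map $f(u,v)$ in the proof of Lemma \ref{lem:refl} is a CMC-1 face. On $v=0$, the vector $L(G)$ is orthogonal to the light-like vector $f_v$, so $G=e^{i\theta}$. As $r\to+0$, the second fundamental form has the same limit as $\op{Hess}\phi/\sqrt B$, namely
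\[
\frac{d\theta^2-b\,dr^2}{\sqrt b}=\frac{du^2-dv^2}{\sqrt b}.
\]
By (1), $Q=\pm d\theta^2/(2\beta)$ along $v=0$. Now (2) follows from the identity theorem.
\end{proof}

\begin{Theorem}\label{thm:DC}
The image $X$ of a proper injective real analytic space-like CMC-1 DC-immersion into $S^3_1$ is a horosphere or the analytic completion of a G-catenoid.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:DCcone} and Theorem \ref{thm:main}, we need only exclude $X_\Phi$ and treat the case of one cone point.

Suppose that $X_\Phi$ has a DC-point. Then $dG/R(G)=Q/dG$ is holomorphic on the compact Riemann surface of Theorem \ref{thm:compact}. Since $G$ is surjective, $R$ has no roots. But then $\beta$ is a non-zero multiple of $e^{-2i\theta}$, which is not real.

Now let $P=\{p\}$ with $p=(0,0,0,1)$. We claim that $\beta\ge0$. Otherwise a space-like component $U$ of $S$ with $H=-1$ has $p$ in its closure. By Lemma \ref{lem:minus}, $x_0\ge\sqrt{x_1^2+x_2^2}$ on $U$, and so $x_3^2\ge1$. By achronality, $x_3=\inner xp\le1$. Thus near $p$ the set $U$ lies in the light cone $\{x_3=1\}$, a contradiction. Hence the roots of $R$ on the unit circle have even multiplicity.

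By \eqref{eq:alpha}, the face $f$ of Proposition \ref{prop:quartic} continues to the universal cover of
\[
D:=\{G\in\C\,;\,|G|<1,\ R(G)\ne0\}.
\]
Its image lies in $X$ by Lemma \ref{lem:id}. We claim that it has no singular points there. At a singular point, $L(G)$ is orthogonal to $f$. If the value of $f$ is a regular point of $X$, then by continuity $L(G)$ is normal to $X$. The point is then light-like, and by Lemma \ref{lem:ray}, applied to either sheet, $L(G)$ is the direction of a light-like line through $p$. So $L(G)\perp p$, and this is also true if the value of $f$ is $p$. It means $|G|=1$, which proves the claim. Thus $|g|\ne1$ on the universal cover of $D$.

Suppose that $R$ has a simple root $G_0$ with $|G_0|<1$, and set $Z:=1/(G-G_0)$. By \eqref{eq:schwarz} and the Frobenius method, a M\"obius transform of $g$ equals
\[
Z+c\log Z+(\text{a function holomorphic at }Z=\infty),\qquad c\ne0.
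\]
By Rouch\'e's theorem, this multi-valued function takes all sufficiently large values. Its range is invariant under translation by $2\pi ic$, so it takes every value. This contradicts $|g|\ne1$.

Since $\beta$ is real, the four roots of $R$ on the Riemann sphere are symmetric about the unit circle. So they all have even multiplicity, and $\beta=\beta_1^2$ for a trigonometric polynomial $\beta_1$ of degree at most one. It is real because $\beta\ge0$.

The vector field $\beta_1\partial_\theta$ generates a one-parameter group $\{A_t\}\subset\op{SU}(1,1)$ preserving $dG^2/R(G)$. The isometries $x\mapsto A_txA_t^*$ fix $p=J$. For small $t$, the maps $f(G)$ and $A_tf(A_t^{-1}\star G)A_t^*$ both solve $df=\alpha f+f\alpha^*$, and both equal $p$ on an arc of the unit circle. So they coincide, and $f$ is part of a G-catenoid. The analytic completion of this G-catenoid \cite[\S4]{G} shares an open piece with $X$. Since both are analytically complete, each contains the other.
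\end{proof}

The surfaces with exactly one cone point, when that point is not a DC-point, are not classified here.

\section{Compact CMC-1 faces of arbitrary genus}

We solve the period problem on surfaces tiled by right-angled pentagons. The method is an oscillation argument in the spirit of Klein's treatment of accessory parameters.

\subsection{The holomorphic data}
Fix an integer $m\ge2$ and set $c:=1/(2m)$. For $y>0$, let $\vartheta$ be the odd Jacobi theta function of the lattice $\Z+iy\Z$. It is real on $\R$, and satisfies $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+iy)=-e^{\pi y-2\pi iz}\vartheta(z)$. The function $W(z):=\vartheta(z-c)/\vartheta(z+c)$ has period $1$, and
\[
W(z+iy)=e^{2\pi i/m}W(z),\quad W(-z)=1/W(z),\quad W(\bar z)=\overline{W(z)}.
\]
It has $m$ simple zeros and $m$ simple poles on $\C/(\Z+imy\Z)$. Let $M_y$ be the double cover of this torus defined by $G^2=W(z)$. Its genus is $m+1$. For $k>0$, we set
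\[
Q_0:=\frac{dz\,dG}G=\frac{W'}{2W}dz^2,\qquad Q:=-k^2Q_0.
\]
The form \eqref{eq:alpha} is then
\[
\alpha=-k^2\pmt{1&-G\\1/G&-1}dz,
\]
which is holomorphic and nowhere zero on $M_y$.

In the strip $0<\op{Im}z<y/2$, the function $\arg W$ has a bounded periodic harmonic branch with boundary values $\pi$ on $(-c,c)$ and $0$ on $(c,1-c)$. By the above identities it is constant on $\op{Im}z=y/2$. Its mean over a horizontal period does not depend on the height, so this constant is $2\pi c$.

Lift the rectangle $0\le\op{Re}z\le1/2$, $0\le\op{Im}z\le y/2$ to $M_y$. We get a right-angled pentagon $\Pi$, whose vertices $V_0,\dots,V_4$ lie over
\[
0,\quad c,\quad1/2,\quad(1+iy)/2,\quad iy/2.
\]
Let $I_j:=V_{j-1}V_j$, with indices mod $5$. The sides $I_0,\dots,I_4$ are fixed by the anti-holomorphic involutions which send $(z,G)$ to
\[
(-\bar z,1/\bar G),\quad(\bar z,-\bar G),\quad(\bar z,\bar G),\quad(1-\bar z,1/\bar G),\quad(\bar z+iy,e^{\pi i/m}\bar G).
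\]
They pull back $Q_0$ to $\bar Q_0$, and $\Pi$ is a fundamental domain of the group which they generate. So the reflections in the sides of a lift of $\Pi$ to the universal cover generate a group containing all deck transformations.

\begin{Lemma}\label{lem:length}
The differential $Q_0$ has no zeros on $I_1\cup I_2\cup I_3$. It is positive along $I_2$ and negative along $I_1$ and $I_3$. If $l_j(y):=\int_{I_j}|Q_0|^{1/2}$, then $l_3/l_1$ is strictly monotone on some interval $[y_0,y_1]$ with $0<y_0<y_1$.
\end{Lemma}

\begin{proof}
The function $W'/W$ is an even elliptic function of order two for $\Z+iy\Z$. On $I_4$, $\arg W$ is constant and $|W|=1$ at both ends. By Rolle's theorem, $W'/W$ has a zero $z_0$ inside $I_4$, and so its only zeros are $\pm z_0$. Since $W$ increases from $0$ to $1$ along $I_2$ and the angles are right, the first two assertions follow.

By the maximum principle, $\arg W\le\pi-2\pi(1-2c)(\op{Im}z)/y$ in the strip. Hence $|W'/W|\ge2\pi(1-2c)/y$ on $I_1$, and $l_1\to\infty$ as $y\to0$. On $I_3$, we have $|W|=1$, and $\arg W$ increases from $0$ to $2\pi c$. The Cauchy-Schwarz inequality gives $l_3^2\le\pi cy/2$. So the smooth positive function $l_3/l_1$ is not constant.
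\end{proof}

\subsection{The period problem}
Along $I_1\cup I_2\cup I_3$ we use a coordinate $\xi$ with $d\xi^2=Q_0$. The solutions of \eqref{eq:schwarz} are the ratios $g=Y_1/Y_2$ of independent solutions of
\begin{equation}\label{eq:ode}
Y''=(k^2+q)Y,\qquad q\,d\xi^2:=-\tfrac12\mathcal S(G).
\end{equation}
Since $G$ is unbranched where $Q_0\ne0$, the function $q$ is holomorphic near these sides. It is bounded on them, uniformly for $y\in[y_0,y_1]$. Up to a constant factor, $(1-|g|^2)/|dg|$ equals $w/|d\xi|$, where
\[
w:=|Y_2|^2-|Y_1|^2.
\]

\begin{Lemma}\label{lem:period}
If $dw=0$ at $V_0,V_1,V_2,V_3$, then $g$ gives a CMC-1 face on $M_y$.
\end{Lemma}

\begin{proof}
Center $\xi$ at one of these vertices. The reflections in the two adjacent sides are $\xi\mapsto\pm\bar\xi$, so $q$ is even and has real Taylor coefficients. Let $C$ and $D$ be the solutions of \eqref{eq:ode} with $C(0)=D'(0)=1$ and $C'(0)=D(0)=0$. They are even and odd respectively, with real coefficients. Write
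\[
w=a_1|C|^2+a_2|D|^2+2\op{Re}(a_3D\bar C).
\]
Then $a_3=w_\xi(0)=0$, so $w$ is invariant under both reflections. The four vertices touch all five sides. By analytic continuation, $(1-|g|^2)/|dg|$ is invariant under all five reflections of the universal cover, and so it descends to $M_y$.
\end{proof}

\begin{Theorem}\label{thm:genus}
A CMC-1 face defined on a compact surface of genus $\gamma$ exists if and only if $\gamma\ge3$. For each $\gamma\ge3$ there are infinitely many mutually non-congruent ones, none of which covers a face of smaller genus.
\end{Theorem}

\begin{proof}
A compact surface cannot be immersed into a horosphere. So for a compact CMC-1 face, the form \eqref{eq:alpha} is holomorphic and nowhere zero. The zeros of $Q/dG$ are therefore the poles of $G$, with twice their order, and $\deg G=\gamma-1$. Hence $\gamma\ge2$. This implies $\deg G\ge2$, and so $\gamma\ge3$.

Conversely, let $m:=\gamma-1\ge2$. Center $\xi$ at $V_1$, so that $I_2=[0,l_2]$, and take $C,D$ as above. By variation of constants, each of $C$, $C'/k$, $kD$ and $D'$ equals $\frac12e^{kl_2}(1+O(1/k))$ at $\xi=l_2$. Here and below, $k\to\infty$ and the estimates are uniform for $y\in[y_0,y_1]$. We choose
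\[
Y_2:=C,\qquad Y_1:=\kappa D,\qquad\kappa^2:=\frac{CC'}{DD'}(l_2)=k^2\big(1+O(1/k)\big).
\]
Then $w=|C|^2-\kappa^2|D|^2$ is symmetric about $I_1$ and $I_2$, and $dw=0$ at $V_1$ and $V_2$.

On $I_1$ we have $\xi=\pm is$ with $0\le s\le l_1$. There, $C=\cos ks+O(1/k)$ and $\mp ikD=\sin ks+O(1/k)$, and these estimates remain valid after applying $k^{-1}d/ds$. Hence, at $V_0$,
\[
E_1(k,y):=-\frac1{2k}\frac{dw}{ds}=\sin2kl_1(y)+O(1/k).
\]
By symmetry about $I_1$, we have $dw=0$ at $V_0$ if and only if $E_1=0$.

Let $\tilde C,\tilde D$ be the normalized solutions at $V_2$. Since $dw=0$ there, $w=a_1|\tilde C|^2+a_2|\tilde D|^2$. The condition $dw=0$ at $V_1$ gives $a_1\ne0$ and $a_2/a_1=-k^2(1+O(1/k))$. So the same computation applies to $w/a_1$ on $I_3$. It shows that $dw=0$ at $V_3$ is equivalent to the vanishing of a function
\[
E_2(k,y)=\sin2kl_3(y)+O(1/k).
\]
Both $E_1$ and $E_2$ are continuous.

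By Lemma \ref{lem:length}, $(k,y)\mapsto(kl_1,kl_3)$ maps $(0,\infty)\times[y_0,y_1]$ homeomorphically onto a sector. This sector contains infinitely many squares with sides of length $\pi/2$ parallel to the axes and centers in $(\pi/2)\Z^2$. On each such square far from the origin, $E_1$ has opposite signs on the two vertical sides, and $E_2$ on the two horizontal sides. By the Poincar\'e-Miranda theorem, they have a common zero in the square. Lemma \ref{lem:period} now gives CMC-1 faces of genus $\gamma$ with $k\to\infty$. The congruence invariant $\int|Q|$ is unbounded, so infinitely many of them are mutually non-congruent.

Finally, $|W(z_0)|\ne1$, because $z_0$ is the only critical point of $|W|$ on $I_4$. So $G$ takes distinct values at its $4m$ critical points, namely the square roots of $e^{2\pi ij/m}W(z_0)^{\pm1}$. Thus $G$ does not factor through a non-trivial unbranched covering. Since $df\ne0$, the face does not factor through a branched covering either.
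\end{proof}

\appendix
\section{A lower bound for CMC-1 graphs}

In the coordinates $\eta=1/(x_0-x_3)>0$ and $z=\eta(x_1+ix_2)$, the metric of $S^3_1$ is $(|dz|^2-d\eta^2)/\eta^2$, and $\eta$ decreases toward the future. A space-like graph $\eta=u(z)$ has
\begin{equation}\label{eq:half}
H=\frac1{\sqrt{1-|\nabla u|^2}}-\frac u2\op{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}.
\end{equation}

\begin{Lemma}\label{lem:barrier}
There is $\delta>0$ with the following property. Let $u$ be a positive smooth function on a closed disc of radius $R$ whose center $z_1$ lies on the imaginary axis. If the graph of $u$ is space-like with $H=1$, and $u\ge|\op{Re}z|/2$, then $u(z_1)\ge\delta R$.
\end{Lemma}

\begin{proof}
Translations of $z$ and dilations of $(z,\eta)$ are isometries, so we may assume $z_1=0$ and $R=1$. Set $w:=|z^2+1|^2e^{|z|^2}$. On the unit disc, $|\nabla w|^2\le Cw$ and $w\Delta w-|\nabla w|^2=4w^2$. By \eqref{eq:half}, the graph of $tw$ has
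\[
H=1-2t^2w^2+O(t^4w^2).
\]
Choose $\delta<1/(8e)$ so that, for $0<t\le\delta$, this graph is space-like with $H<1$ wherever $w>0$.

On the unit circle, $w=4e(\op{Re}z)^2$, so $\delta w<u$ there. If $\delta w>u$ somewhere, then for some $t\in(0,\delta)$ we have $tw\le u$, with equality at an interior point. There the graph of $u$ touches that of $tw$ from the past, and so its mean curvature is less than $1$. This is a contradiction. Hence $u(0)\ge\delta w(0)=\delta$.
\end{proof}

\end{document}
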